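\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\bX}{{\bf X}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bc}{{\bf c}}
\newcommand{\cvd}{l^2_{\searrow}}
\newcommand{\cvt}{l^3_{\searrow}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{On Tails and Exponential Moments of Multiplicative Coalescents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the squared $l^2$ norm $S$ of the multiplicative coalescent has all exponential moments at all times, for every initial state and for every extremal eternal version. In the same generality we determine the upper tail of $S$, and of the squared mass of the largest block, up to an $o(1)$ shift of the argument. Neither the integrability nor the size of the shift can be improved in general. As a consequence we find the $L^n$ norms of $\sqrt S$ up to an additive $o(1)$. The proofs combine a marking inequality, a bound on connection probabilities obtained by cyclic rotation, and an exponential change of measure.
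\end{abstract}

\noindent{\it MSC:} Primary 60J90, 05C80; secondary 60F10, 60G51.\\
{\it Keywords:} Multiplicative coalescent, random graph, excursion, exponential moments, tail estimates.

\section{Introduction}

This work is motivated by a theorem of Konarovskyi and Limic \cite{KL}: the $l^2$ norm of a multiplicative coalescent has finite moments of every order, whatever the initial state and the time. They also proved that the second moment is finite for every extremal eternal version, extending a result of Aldous \cite{A} for the standard version. These theorems leave open how fast the moments grow and how fast the tails decay. We answer both questions, with no assumption on the initial state or on the eternal version.

Let $\cvd$ be the set of non-increasing, non-negative, square-summable sequences, with the $l^2$ norm $\|\cdot\|$, and define $\cvt$ likewise. The multiplicative coalescent $\bX(t)=(X_1(t),X_2(t),\dots)$ of Aldous \cite{A} is the Feller process on $\cvd$ in which blocks of masses $x_i$ and $x_j$ merge at rate $x_ix_j$. We write $S(t)=\|\bX(t)\|^2$. Our first result strengthens Theorem~1.1 of \cite{KL}.

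\begin{theorem}\label{T:exp}
Let $\bX$ be a multiplicative coalescent started from $\bx\in\cvd$. Then
\[
\E\, e^{\lambda S(t)}<\infty\qquad\text{for all }t\ge0\text{ and }\lambda>0.
\]
\end{theorem}

The finer results are stated in terms of the process which encodes the eternal versions. For $\kappa\ge0$, $\tau\in\R$ and $\bc\in\cvt$, let
\[
Z(s)=W^{\kappa,\tau,\bc}(s)=\sqrt\kappa\,W(s)+\tau s-\tfrac12\kappa s^2+\sum_i\bigl(c_i\I_{\{\xi_i\le s\}}-c_i^2s\bigr),\qquad s\ge0.
\]
Here $W$ is a standard Brownian motion, $\xi_i$ is exponential with rate $c_i$, and all of these are independent. Indices with $c_i=0$ are omitted throughout. Aldous and Limic \cite{AL} showed that the marginals of the non-constant extremal eternal versions are the laws of the ordered excursion lengths of $Z$ above its past minima, where either $\kappa>0$ or $\bc\notin l^2$. We treat two settings together.
\begin{itemize}
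\item[(M)] $\bX=\bX(t)$ is the state at time $t>0$ of the coalescent started from $\bx\in\cvd\setminus l^1$. We put $\kappa=0$, $\bc=t\bx$ and $\tau=\|\bc\|^2-t$.
\item[(E)] $\bX$ is the ordered sequence of excursion lengths of $Z$ above its past minima, where $\kappa>0$ or $\bc\notin l^2$. We put $t=\infty$ and $1/t=0$.
\end{itemize}
The excluded case $\bx\in l^1$ is trivial, since then $S(t)\le(\sum_i x_i)^2$. In both settings let $S=\|\bX\|^2$ and
\begin{align}
\Lambda(s,\theta)&=\log\E e^{\theta Z(s)}=\tau s\theta+\frac{\kappa s}2\theta(\theta-s)+\sum_i\Bigl\{\log\bigl[1+(e^{\theta c_i}-1)(1-e^{-c_is})\bigr]-\theta c_i^2s\Bigr\},\label{E:Lambda}\\
I(r)&=\sup_{\theta\ge0}\{-\Lambda(r,\theta)\}.\nonumber
\end{align}
In setting (M) a rescaling of $\theta$ gives
\begin{equation}\label{E:IM}
I(r)=\sup_{\theta\ge0}\Bigl\{\theta r-\sum_i\log\bigl[1+(e^{\theta x_i}-1)(1-e^{-tx_ir})\bigr]\Bigr\}.
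\end{equation}
The following is our main result.

\begin{theorem}\label{T:main}
In settings {\rm(M)} and {\rm(E)} the function $I$ is finite and convex, and $I(r)/r^2\to\infty$ as $r\to\infty$. For every $\eps>0$ and all sufficiently large $r$,
\begin{equation}\label{E:main}
\frac1r\,e^{-I(r+\eps/r)}\ \le\ \p(X_1\ge r)\ \le\ \p(\|\bX\|\ge r)\ \le\ \frac1r\,e^{-I(r-\eps/r)}.
\end{equation}
In particular $\E e^{\lambda S}<\infty$ for all $\lambda>0$, also for every extremal eternal version.
\end{theorem}

An equivalent form of \eqref{E:main} is $\p(S\ge u)=u^{-1/2}\exp\{-I(\sqrt{u+o(1)})\}$ as $u\to\infty$, together with the same formula for $X_1^2$. Theorem~\ref{T:exp} is an immediate consequence. The moments considered in \cite{KL} can also be evaluated.

\begin{corollary}\label{C:mom}
In settings {\rm(M)} and {\rm(E)}, as $n\to\infty$,
\[
\bigl(\E\|\bX\|^n\bigr)^{1/n}=\max_{r\ge0}\,re^{-I(r)/n}+o(1)=o(\sqrt n),
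\]
and the same holds with $X_1$ in place of $\|\bX\|$.
\end{corollary}

One might expect that $-\log\p(\|\bX\|\ge r)\sim I(r)$ always holds, with no shift. This is false. In fact, both the integrability and the shift above are optimal.

\begin{theorem}\label{T:opt}
{\rm(a)} Let $\phi$ be measurable with $\phi(u)/u\to\infty$ as $u\to\infty$. There is $\bx\in\cvd$ such that $\E e^{\phi(S(t))}=\infty$ for all $t>0$. There is also $\bc\in\cvt\setminus\cvd$ such that $\E e^{\phi(S)}=\infty$ in setting {\rm(E)}, for $\kappa=0$ and all $\tau$.

{\rm(b)} Let $t>0$, and let $\eps(r)\ge0$ tend to $0$ as $r\to\infty$. There is $\bx\in\cvd\setminus l^1$ such that
\[
\liminf_{r\to\infty}\frac{-\log\p(\|\bX(t)\|\ge r)}{I(r-\eps(r)/r)}=0.
\]
\end{theorem}

For regular eternal versions the shift can be removed. We write $f\asymp g$ if $f/g$ is bounded away from $0$ and $\infty$ for large values of the argument.

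\begin{theorem}\label{T:reg}
In setting {\rm(E)} assume that
\begin{equation}\label{E:reg}
\sum_{c_i>1/r}c_i^2=O\Bigl(\kappa r+r\sum_{c_i\le1/r}c_i^3\Bigr),\qquad r\to\infty.
\end{equation}
This holds whenever $\kappa>0$, and whenever $c_i\asymp i^{-\alpha}$ with $1/3<\alpha<1/2$. Then
\[
\p(X_1\ge r)\asymp\p(\|\bX\|\ge r)\asymp I(r)^{-1/2}e^{-I(r)}.
\]
\end{theorem}

The earlier tail estimates that we know of concern the largest block in particular regimes. Pittel \cite{P} treated the standard version; see also Roberts \cite{R} and De Ambroggio and Roberts \cite{DR}. Van der Hofstad, Kliem and van Leeuwaarden \cite{HKL}, building on \cite{AHKL}, treated exact powers $c_i=\mathrm{const}\cdot i^{-\alpha}$ with $1/3<\alpha<1/2$. For these two families the asymptotics of $\p(X_1\ge r)$ are known including the constant factor, which Theorem~\ref{T:reg} does not identify. Recently Bhamidi, Budhiraja and Ray \cite{BBR} obtained the logarithmic rate $r^3/8$ uniformly over finite weighted graphs close to the Brownian regime. For the norm, and for arbitrary initial states or arbitrary eternal versions, we know of no results beyond \cite{KL}.

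Several of our tools have precedents. Marking blocks is the colouring operation of \cite{AL}, and its relation to the levels of the exploration walk appears in \cite{L,MR}. The exponential tilt is that of \cite{AHKL,HKL}, and ballot theorems were applied to component tails in \cite{DR}. For equal masses, connection probabilities were found asymptotically by Stepanov \cite{St} and were expressed through tilted bridges in \cite{HS,CS}. Rotating a bridge at its minimum is Vervaat's transformation \cite{V}.

\subsection{Graphical construction}\label{S:graph}

A \emph{finite system} is a finite vector $\bx$ of positive masses together with a time $t\in(0,\infty)$. Join each pair $i\ne j$ independently with probability $1-e^{-tx_ix_j}$. The ordered masses of the components then have the law of $\bX=\bX(t)$. The same construction applies to $\bx\in\cvd$, see \cite{A}. Write $x(A)=\sum_{i\in A}x_i$, define $\kappa,\bc,\tau$ as in (M), and let $A_s=\{i:\xi_i\le s\}$. Then
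\[
Z(s)=t\,\bigl(x(A_s)-s\bigr).
\]

We recall the breadth-first exploration of \cite{AL,L}. Add a root of mass $x_0>0$ to a finite system. Assign the interval $(0,x_0]$ to the root. Assign to each further vertex, in order of discovery, the next interval whose length equals its mass. Vertex $i$ is discovered at time $\xi_i$, as a neighbour of the vertex whose interval contains $\xi_i$. By lack of memory, an undiscovered vertex $i$ is found during the interval of $j$ with probability $1-e^{-tx_ix_j}$, independently over $i$. So this procedure explores the component of the root. That component is distributed as the root together with $A_T$, and its mass as $T$, where
\begin{equation}\label{E:T}
T=\inf\{s:\ x_0+x(A_s)=s\}=\inf\{s:\ Z(s)=-tx_0\}.
\end{equation}

\subsection{Approximation by finite systems}\label{S:approx}

In both settings there are finite systems $(\bx^n,t_n)$ such that $\bX^n\to\bX$ in law in $\cvd$, and
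\begin{equation}\label{E:approx}
t_n\to t,\qquad\tau_n\to\tau,\qquad c_i^n\to c_i\ \text{ for each }i,\qquad\sum_i(c_i^n)^3\to\kappa+\sum_ic_i^3.
\end{equation}
In (M) we truncate $\bx$ and use the Feller property \cite[Proposition~5]{A}. In (E) we use Lemma~8 and Proposition~7 of \cite{AL}. They provide ordered finite vectors with $\|\bx^n\|\to0$, $x_i^n/\|\bx^n\|^2\to c_i$ and $\sum_i(x_i^n)^3/\|\bx^n\|^6\to\kappa+\sum_i c_i^3$, for which the coalescent at time $t_n=\|\bx^n\|^{-2}+\tau$ converges in law to $\bX$.

Since the vectors $\bc^n$ are ordered, \eqref{E:approx} gives
\begin{equation}\label{E:fconv}
\sum_if(c_i^n)\to\kappa f_0+\sum_if(c_i)
\end{equation}
for every continuous $f$ with $f(u)=f_0u^3+o(u^3)$ at $0$. The summand in \eqref{E:Lambda} equals $\frac s2\theta(\theta-s)c_i^3+O(c_i^4)$, locally uniformly in $(s,\theta)$. Hence $\Lambda^n\to\Lambda$ locally uniformly, and $Z^n(s_n)\to Z(s)$ in law whenever $s_n\to s$.

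\medskip\noindent
{\bf A remark about notation.} The letter $C$ denotes positive constants which may change from line to line. Unless stated otherwise they depend only on $(\kappa,\tau,\bc)$. We shall often use
\[
H(r)=\kappa r+\sum_ic_i^2\min(c_ir,1),\qquad N(r)=\kappa r^3+\sum_i\min(c_ir,1)^3.
\]
Note that $N(r)\le r^2H(r)$, $H(2r)\le2H(r)$ and $H(r)\le(\kappa+\|\bc\|_3^3)r$. In both settings $N(r)\to\infty$, and in (E) also $H(r)\to\infty$.

\medskip\noindent
{\bf Structure of the paper.} Section~\ref{S:aux} compares $\bX$ with the one-dimensional marginals of $Z$ and studies these marginals under a change of measure. Theorems~\ref{T:exp} and~\ref{T:main} are proved in Section~\ref{S:main}. Section~\ref{S:cons} contains the proofs of Corollary~\ref{C:mom} and Theorem~\ref{T:reg}, and some examples. Theorem~\ref{T:opt} is proved in Section~\ref{S:opt}.

\section{Some auxiliary statements}\label{S:aux}

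\subsection{Marked blocks}

Let $h>0$. Given $\bX$, mark the $j$th block with probability $1-e^{-hX_j}$, independently over $j$. Let $M_h$ be the total mass of the marked blocks. The next lemma shows that $M_h$ is controlled by $Z$ and that it controls the whole norm.

\begin{lemma}\label{L:mark}
For finite systems, and in both settings,
\begin{align}
\p(M_h>s)&\le\p\bigl(Z(s+h/t)\ge-h\bigr),&&s\ge0,\label{E:mark1}\\
\E\bigl[e^{\lambda M_h}\,\big|\,\bX\bigr]&\ge\tfrac14e^{\lambda\|\bX\|}\quad\text{on }\{h\|\bX\|\ge2\},&&\lambda\ge0.\label{E:mark2}
\end{align}
\end{lemma}

\begin{proof}
In a finite system, a root of mass $h/t$ is adjacent to a block of mass $y$ with probability $1-e^{-hy}$. So $M_h+h/t$ has the law of $T$ in \eqref{E:T}, which gives \eqref{E:mark1}. The conditional Laplace transform of $M_h$ given $\bX=\by$ is
\[
\prod_j\bigl[1-(1-e^{-\lambda y_j})(1-e^{-hy_j})\bigr],
\]
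a bounded continuous function of $\by\in\cvd$. Thus $M_h^n\to M_h$ in law, and \eqref{E:mark1} passes to the limit by the portmanteau theorem.

For \eqref{E:mark2}, fix $\bX=\by$ with $h\|\by\|\ge2$, and let $\chi_j$ indicate that block $j$ is marked. If $y_j\le\|\by\|/2$, concavity gives $1-e^{-hy_j}\ge1-e^{-2y_j/\|\by\|}\ge y_j/\|\by\|$. By Jensen's inequality,
\[
\E e^{\lambda y_j\chi_j}\ge e^{\lambda y_j^2/\|\by\|}.
\]
At most three blocks have $y_j>\|\by\|/2$. For each of them
\[
\E e^{\lambda y_j\chi_j}\ge(1-e^{-1})e^{\lambda y_j}\ge(1-e^{-1})e^{\lambda y_j^2/\|\by\|}.
\]
Multiply over $j$ and use $(1-e^{-1})^3>1/4$.
\end{proof}

\subsection{Connection probabilities}

The following non-asymptotic estimate may be of independent interest.

\begin{proposition}\label{P:conn}
In a finite system let $A$ be a non-empty set of vertices and let $m=x(A)$. Then
\[
\p(A\text{ is a component})=\frac{\rho(A)}t\,\p(A_m=A),\qquad\text{where}\quad
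\rho(A)\ge\frac1{m^2}\max\Bigl\{1,\sum_{i\in A}\log\cosh\frac{c_im}4\Bigr\}.
\]
\end{proposition}

\begin{proof}
Let $\pi$ be the probability that $A$ induces a connected subgraph, and let $q=\prod_{i\in A}(1-e^{-c_im})$. Both probabilities in the statement contain the factor $\prod_{i\notin A}e^{-c_im}$, so $\rho(A)=t\pi/q$.

For $\xi\in[0,m)^A$ let $Z^\xi(s)=\sum_{i\in A}c_i\I_{\{\xi_i\le s\}}-ts$ on $[0,m)$, extended periodically. Let $E_j$ be the set of $\zeta\in[0,m)^A$ with $\zeta_j=0$ and $Z^\zeta>0$ on $[0,m)$. Exploring from the root $j$ gives
\begin{equation}\label{E:pi}
\pi=\int_{E_j}\prod_{i\ne j}c_ie^{-c_i\zeta_i}\,d\zeta_i\qquad\text{for every }j\in A.
\end{equation}
For almost every $\xi$ there is a unique $j$ with $Z^\xi(\xi_j-)=\inf Z^\xi$. Put $\zeta_i=\xi_i-\xi_j$ modulo $m$, and $g=m-\xi_j$. Up to null sets, $\xi\mapsto(j,\zeta,g)$ is a Lebesgue measure preserving bijection onto $\{j\in A,\ \zeta\in E_j,\ 0<g<m\}$. We have
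\[
Z^\zeta(s)=Z^\xi(\xi_j+s)-\inf Z^\xi,\qquad Z^\zeta(g)=-\inf Z^\xi.
\]
Integrate the first identity over a period and use $\int_0^mZ^\xi=tm^2/2-\sum_i c_i\xi_i$. This gives
\begin{equation}\label{E:area}
\sum_ic_i\xi_i=\sum_ic_i\zeta_i+mZ^\zeta(g).
\end{equation}
Let $Q$ be the law of $(\xi_i)_{i\in A}$ conditioned on $\max_i\xi_i<m$, and let
\[
J=\int_0^me^{-mZ^\zeta(s)}\,ds=\int_0^me^{-m(Z^\xi(s)-\inf Z^\xi)}\,ds.
\]
Change variables in $\E_Q[1/J]$. By \eqref{E:area}, the integral over $g$ cancels the factor $1/J$. So \eqref{E:pi} yields $q\,\E_Q[1/J]=\sum_{j\in A}c_j\pi=tm\pi$. Therefore
\[
\rho(A)=\frac1m\,\E_Q\frac1J\ge\frac1{m\,\E_QJ}.
\]

Clearly $J\le m$. Since $Z^\xi-\inf Z^\xi\ge\max(Z^\xi,0)$, also $J\le\int_0^me^{-mZ^\xi(s)/2}\,ds$. Write $Z^\xi(s)=\sum_ic_i(\I_{\{\xi_i\le s\}}-s/m)$. By independence,
\[
\E_Qe^{-mZ^\xi(s)/2}=\prod_{i\in A}\frac{\sinh\frac{c_is}2+\sinh\frac{c_i(m-s)}2}{\sinh\frac{c_im}2}
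=\prod_{i\in A}\frac{\cosh\frac{c_i(m-2s)}4}{\cosh\frac{c_im}4}\le e^{-2L\min(s,m-s)/m},
\]
where $L=\sum_{i\in A}\log\cosh(c_im/4)$ and the last step uses the convexity of $\log\cosh$. Hence $\E_QJ\le m/L$, which completes the proof.
\end{proof}

We now use this estimate to produce a large block from the event $\{Z(r)>0\}$.

\begin{proposition}\label{P:low}
In both settings, for all large $r$,
\[
\p(Z(r)>0)\le C\,\frac{r^2H(r)}{N(r)}\,\p(X_1\ge r)+C\,\E\bigl[\|\bX\|^3;\ \|\bX\|\ge\sqrt2\,r\bigr].
\]
\end{proposition}

\begin{proof}
Fix $r\ge1$ with $N(r)>16$. We first work in the $n$th finite system, with $n$ large, and omit the index $n$. By \eqref{E:approx} and \eqref{E:fconv}, the constants below can be chosen independently of $n$ and $r$.

Let $U_s(A)=\sum_{i\in A}\min(c_is,1)^2$, and let $\mathcal G=\{A:U_r(A)\ge N(r)/4\}$, an increasing family of sets. The mean of $U_r(A_r)$ is at least $N(r)/2\ge8$, and its variance is at most its mean. So $\p(A_r\in\mathcal G)\ge1/2$. The event $\{Z(r)>0\}$ is also increasing in $A_r$, and Harris' inequality gives
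\[
\p(Z(r)>0,\ A_r\in\mathcal G)\ge\tfrac12\p(Z(r)>0).
\]
On the event on the left, $Z$ has a last zero $m>r$. At this time $x(A_m)=m$ and $A_m\in\mathcal G$. Thus, writing $m=x(A)$,
\begin{equation}\label{E:last}
\tfrac12\p(Z(r)>0)\le\sum_{A\in\mathcal G,\ m>r}\p\bigl(A_m=A,\ Z<0\text{ on }(m,m+1]\bigr).
\end{equation}

We use the ballot theorem of Tak\'acs \cite{T}: if $y_i\ge0$ and the $\upsilon_i$ are independent and uniform on $[0,1]$, then $\sum_iy_i\I_{\{\upsilon_i\le u\}}<u$ for all $u\in(0,1]$ with probability $(1-\sum_i y_i)^+$. Given $A_m=A$ and $A_{m+1}$, the jump times in $(m,m+1]$ are independent and stochastically smaller than uniform ones. Hence
\[
\p\bigl(Z<0\text{ on }(m,m+1]\,\big|\,A_m=A\bigr)\le\frac1t\,\E\bigl[Z(m+1)^-\,\big|\,A_m=A\bigr]\le\frac1t\Bigl(C+\sum_{i\in A}c_i^2\Bigr).
\]
The last step holds because the conditional mean of $Z(m+1)$ is at least $\tau-\sum_{i\in A}c_i^2-\frac12\|\bc\|_3^3$, while its conditional variance is at most $\|\bc\|_3^3$. By Proposition~\ref{P:conn}, the term of $A$ in \eqref{E:last} is at most $w(A)\,\p(A\text{ is a component})$, where
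\[
w(A)=\frac{C+\sum_{i\in A}c_i^2}{\rho(A)}.
\]
Now $m^2\rho(A)\ge\max\{1,U_m(A)\}/C$ and $\sum_{i\in A}c_i^2\le U_m(A)/m^2+H(m)$. Since $H(m)\ge1/C$, we get
\[
w(A)\le C+\frac{Cm^2H(m)}{\max\{1,U_m(A)\}}.
\]
So $w(A)\le Cm^3$ for all $m>r$, and $w(A)\le Cr^2H(r)/N(r)$ if moreover $A\in\mathcal G$ and $m\le2r$.

On $\{\|\bX\|<\sqrt2\,r\}$ at most one component has mass above $r$, and that mass is below $2r$. On the complementary event we use $\sum_jX_j^3\le\|\bX\|^3$. This proves the claim for the finite systems.

To pass to the limit we need uniform integrability of $\|\bX^n\|^3$. Choose $s_0,\theta>0$ with $\Lambda(s_0,\theta)<0$; this is possible because $\E Z(s_0)<0$ for large $s_0$. The function $\Lambda^n(\cdot,\theta)$ is concave and vanishes at $0$. So $\Lambda^n(s,\theta)\le-s/C$ for $s\ge s_0$ and large $n$. By \eqref{E:mark1} with $h=1$ and Markov's inequality, $\sup_n\E e^{\lambda M_1^n}<\infty$ for some $\lambda>0$. By \eqref{E:mark2}, $\sup_n\E e^{\lambda\|\bX^n\|}<\infty$. The claim now follows from \eqref{E:fconv} and the portmanteau theorem.
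\end{proof}

\subsection{Exponential change of measure}

From now on we work in setting (M) or (E). Let $\p_{s,\theta}$ have density $e^{\theta Z(s)-\Lambda(s,\theta)}$ with respect to $\p$, where $s>0$ and $\theta\ge0$. Under $\p_{s,\theta}$ the variable $W(s)$ is Gaussian with variance $s$, and the indicators $\I_{\{\xi_i\le s\}}$ are Bernoulli with parameters $p_i=p_i(s,\theta)$ given by
\begin{equation}\label{E:odds}
\frac{p_i}{1-p_i}=e^{\theta c_i}(e^{c_is}-1).
\end{equation}
All these variables remain independent. Differentiating \eqref{E:Lambda}, we obtain
\begin{align*}
\mu(s,\theta)&:=\partial_\theta\Lambda=\tau s+\kappa s(\theta-s/2)+\sum_i(c_ip_i-c_i^2s),\\
\sigma^2(s,\theta)&:=\partial_\theta^2\Lambda=\kappa s+\sum_ic_i^2p_i(1-p_i),\\
\gamma(s,\theta)&:=-\partial_s\Lambda=\theta\Bigl[-\tau+\kappa(s-\theta/2)+\sum_ic_i^2\Bigl(1-(1-p_i)\frac{e^{\theta c_i}-1}{\theta c_i}\Bigr)\Bigr].
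\end{align*}
Here $\mu$ and $\sigma^2$ are the mean and variance of $Z(s)$ under $\p_{s,\theta}$. We also put
\[
D(s,\theta)=\kappa s-\tau+\sum_ic_i^2p_i,\qquad\sigma_\ell^2(s,\theta)=\kappa s+\sum_{c_i\le\ell}c_i^2p_i(1-p_i).
\]
For $\theta\ge0$ each term of \eqref{E:Lambda} is concave in $s$, so
\begin{equation}\label{E:tangent}
\Lambda(s,\theta)\le\Lambda(r,\theta)-\gamma(r,\theta)(s-r),\qquad s\ge0.
\end{equation}
Call $\theta\ge0$ \emph{admissible} for $r$ if $0\le\mu(r,\theta)\le D(r,\theta)/r$. Omitted arguments are always $(r,\theta)$. The large parameter in what follows is
\[
\beta=\theta D/r.
\]

\begin{lemma}\label{L:par}
{\rm(a)} The function $I$ is finite, convex and non-decreasing, with $I(0)=0$ and $I(r)/r^2\to\infty$. For large $r$ we have $\mu(r,0)\le-r/C$, and for each $a\in[0,1]$ there is $\theta>0$ with $\mu=aD/r$.

{\rm(b)} As $r\to\infty$, uniformly over admissible $\theta$,
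\[
\theta\ge r/4,\qquad D\ge H(r)/C,\qquad\beta\to\infty,\qquad\gamma\ge\theta D/3,\qquad\theta-\gamma/t\le o(\theta D).
\]
\end{lemma}

In particular $1/C\le D\le4\beta$. We write $\theta_r$ for the zero of $\mu(r,\cdot)$. It is admissible, and $I(r)=-\Lambda(r,\theta_r)$.

\begin{proof}
Either $\kappa>0$ or $\bc\notin l^1$, so $\mu(r,\theta)\to\infty$ as $\theta\to\infty$, by monotone convergence. Hence $I$ is finite. It is a supremum of convex functions vanishing at $0$, and it is non-negative, so it is convex and non-decreasing. For $a>0$,
\[
\frac{\mu(r,ar)}r=\tau+\kappa r\bigl(a-\tfrac12\bigr)+\sum_ic_i^2\Bigl(\frac{p_i(r,ar)}{c_ir}-1\Bigr).
\]
Each ratio $p_i/(c_ir)$ is at most $e^a$ and tends to $0$. So in (M) this expression tends to $-t$ for every $a$. In (E) take $a=1/4$. Then $p_i\le c_ir$, by \eqref{E:odds} and the inequality
\[
e^{u/2}(e^u-1)\le\frac u{(1-u/2)^2}\le\frac u{1-u},\qquad0<u<1.
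\]
By Fatou's lemma the expression tends to $-\infty$.

It follows that $\mu(r,0)\le-r/C$, that admissible $\theta$ satisfy $\theta\ge r/4$, and that $\theta/r\to\infty$ in (M). Convexity in $\theta$ gives $I(r)\ge-\Lambda(r,ar)\ge-ar\,\mu(r,ar)$. Hence $I(r)/r^2\to\infty$ in both settings.

Next, $D\ge D(r,0)\ge H(r)/2-\tau$, which tends to $\infty$ in (E). In (M) we have $D(r,0)\le D\le t$, $D(r,0)\to t$ and $H\le\|\bc\|^2$. So $D\ge H/C$ and $\beta\to\infty$ in both settings. Since $\partial_\theta D\le c_1\partial_\theta\mu$, for large $r$ and $a\in[0,1]$ the function $\mu-aD/r$ increases in $\theta$ from a negative value to $\infty$. This proves (a).

By \eqref{E:odds},
\begin{equation}\label{E:q}
(1-p_i)e^{\theta c_i}\le p_i/(c_ir).
\end{equation}
Combining this with $(e^w-1)/w\le(1+e^w)/2$, we find
\[
\frac\gamma\theta\ge-\tau+\kappa\Bigl(r-\frac\theta2\Bigr)+\frac12\sum_ic_i^2\Bigl(1+p_i-\frac{p_i}{c_ir}\Bigr)=\frac12\Bigl(D-\frac\mu r\Bigr)+\frac{\kappa r}4\ge\frac D3.
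\]
The last assertion in (b) is clear in (E), where $1/t=0$ and $D\to\infty$. In (M), split the following sum according to whether $\theta c_i\le L$, and use \eqref{E:q} for the remaining terms:
\[
t-\frac\gamma\theta=\sum_ic_i^2(1-p_i)\frac{e^{\theta c_i}-1}{\theta c_i}\le e^L\sum_{c_i\le L/\theta}c_i^2+\frac1{Lr}\sum_ic_ip_i.
\]
The first term tends to $0$. The second equals $(tr+\mu)/(Lr)\le2t/L$. As $L$ is arbitrary, $t-\gamma/\theta\to0$.
\end{proof}

For irregular $\bc$ the tilted variance can be very small. The next lemma shows that it is never exponentially small in $\beta$, and that it comes mostly from small jumps.

\begin{lemma}\label{L:var}
Fix $\eta\in(0,1)$. For large $r$ and admissible $\theta$, with $\ell=\eta D/r$,
\begin{equation}\label{E:var}
\sigma_\ell^2(s,\theta')\ge e^{-6\eta\beta}\qquad\text{for all }s\in[r/2,2r],\ \theta'\in[0,\theta].
\end{equation}
Moreover $\sigma^2\le2\sigma_\ell^2$, $\sigma^2\le CD$ and $N(r)\ge r^2e^{-6\eta\beta}$.
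\end{lemma}

\begin{proof}
By Lemma~\ref{L:par},
\[
\frac rC\le\mu(r,\theta)-\mu(r,0)\le\int_0^\theta\sigma_\ell^2(r,\theta'')\,d\theta''+\sum_{c_i>\ell}c_ie^{-c_ir}.
\]
The last sum is at most $\frac r{\eta D}\sum_{c_i>\ell}c_i^2e^{-c_ir}$, and this is $o(r)$. In (M) this follows by dominated convergence. In (E) we have $\ell r=\eta D\to\infty$, so $\sum_{c_i>\ell}c_i^2e^{-c_ir}\le H(r)e^{-\eta D}\le CDe^{-\eta D}$. Hence for some $\theta''\in[0,\theta]$,
\[
\sigma_\ell^2(r,\theta'')\ge\frac r{C\theta}\ge\frac1{C\beta}.
\]
If $c_i\le\ell$, replacing $(r,\theta'')$ by $(s,\theta')$ changes the odds \eqref{E:odds} by a factor of at most $2e^{(\theta+r)\ell}\le2e^{5\eta\beta}$. The product $p_i(1-p_i)$ changes by at most the same factor. Since $\beta\to\infty$, this proves \eqref{E:var}.

By \eqref{E:q},
\[
\sigma^2-\sigma_\ell^2\le\frac{e^{-\theta\ell}}{\ell r}\sum_{c_i>\ell}c_i^2\le\frac{e^{-\eta\beta}H(r)}{\eta D\min(\eta D,1)}\le C\eta^{-2}e^{-\eta\beta}.
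\]
On the other hand, \eqref{E:var} with $\eta/7$ in place of $\eta$ gives $\sigma_\ell^2\ge e^{-6\eta\beta/7}$. So $\sigma^2\le2\sigma_\ell^2$ for large $r$. Also $\sigma^2\le D+\tau\le CD$. Finally, $u^2e^{-u}(1-e^{-u})\le\min(u,1)^3$ gives $N(r)\ge r^2\sigma^2(r,0)$, and \eqref{E:var} applies.
\end{proof}

We also need a standard local estimate. It will be applied to $Z(s)$ under $\p_{s,\theta}$, with $v=\sigma_\ell(s,\theta)$.

\begin{lemma}\label{L:local}
Let $Y=Y_1+Y_2$ with $Y_1,Y_2$ independent. Suppose that $Y_1$ has variance $v^2>0$ and is a convergent sum of independent centred variables, each either Gaussian or bounded in absolute value by $\ell$.

{\rm(a)} If $\theta\ell\ge1/4$, then $\E[e^{-\theta Y};Y\ge y]\le Ce^{-\theta y}\ell/v$ for all $y\in\R$, with $C$ absolute.

{\rm(b)} If $Y_2$ is centred with variance at most $Kv^2$, then $\p(|Y|<K_1\ell)\ge\frac34\min(1,\ell/v)$, where $K_1$ depends only on $K$.
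\end{lemma}

\begin{proof}
By the Berry--Esseen theorem, the distribution function of $Y_1/v$ is uniformly within $C\ell/v$ of the standard normal one. So $Y$ lies in any given interval of length $\ell$ with probability at most $C\ell/v$. Summing a geometric series gives (a).

For (b), note that $|Y_2|\le2\sqrt Kv$ with probability at least $3/4$. Let $\varphi$ be the standard normal density. If $v\ge K_0\ell$ and $|y|\le2\sqrt Kv$, then
\[
\p(|Y_1+y|<K_0\ell)\ge\bigl(2K_0\varphi(2\sqrt K+1)-2C\bigr)\ell/v\ge\ell/v
\]
for a suitable $K_0=K_0(K)$. If $v<K_0\ell$, apply Chebyshev's inequality to $Y$. In both cases $K_1=2K_0\sqrt{1+K}$ works.
\end{proof}

\section{$S(t)$ has all exponential moments at all times}\label{S:main}

The properties of $I$ claimed in Theorem~\ref{T:main} are in Lemma~\ref{L:par}. It remains to prove \eqref{E:main}.

\subsection{The upper bound}

\begin{proposition}\label{P:up}
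Let $r$ be large, $\theta=\theta_r$, $R\in[r,r+1]$ and $\ell\ge1/(4\theta)$. With $v=\min_{r/2\le s\le2r}\sigma_\ell(s,\theta)$,
\[
\p(\|\bX\|\ge R)\le C\Bigl(\frac\ell v+e^{-r^2}\Bigr)\exp\Bigl\{-I(r)-\gamma(R-r)+\frac2r\Bigl(\theta-\frac\gamma t\Bigr)\Bigr\}.
\]
\end{proposition}

\begin{proof}
Put $h=2/r$, $\lambda=\gamma/2$ and $R'=R-\lambda^{-1}\log8$. Since $\gamma\ge r\beta/3$, we have $R'\ge r/2$. On $\{\|\bX\|\ge R\}$, inequality \eqref{E:mark2} gives $\E[8e^{\lambda(M_h-R)}-1\mid\bX]\ge1$. Therefore
\begin{equation}\label{E:int}
\p(\|\bX\|\ge R)\le\E\bigl(8e^{\lambda(M_h-R)}-1\bigr)^+=8\lambda\int_{R'}^\infty e^{\lambda(s-R)}\,\p(M_h>s)\,ds.
\end{equation}
Write $s'=s+h/t$. By \eqref{E:mark1} and \eqref{E:tangent},
\[
\p(M_h>s)\le e^{\Lambda(s',\theta)}\,\E_{s',\theta}\bigl[e^{-\theta Z(s')};Z(s')\ge-h\bigr]\le\psi(s)\,e^{-I(r)-\gamma(s-r)+h(\theta-\gamma/t)},
\]
where $\psi(s)=\E_{s',\theta}[e^{-\theta(Z(s')+h)};Z(s')\ge-h]\le1$. For $R'\le s\le3r/2$, Lemma~\ref{L:local}(a) gives $\psi(s)\le C\ell/v$. Substitute this in \eqref{E:int}, and note that
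\[
\lambda(s-R)-\gamma(s-r)=-\gamma(R-r)-\lambda(s-R).
\]
The integral of $\lambda e^{-\lambda(s-R)}$ over $[R',\infty)$ equals $8$. Over $[3r/2,\infty)$ it is at most $e^{-\gamma r/8}\le e^{-r^2}$. The claim follows.
\end{proof}

Fix $\eps\in(0,1)$. Apply the proposition with $R=r+\eps/r$ and $\ell=\eta D/r$, where $\eta=\eps/20$. Then $\theta\ell=\eta\beta\to\infty$, and Lemma~\ref{L:var} gives $\ell/v\le4\beta r^{-1}e^{3\eta\beta}$. By Lemma~\ref{L:par}(b), for large $r$,
\[
\p(\|\bX\|\ge R)\le\frac1r\exp\{-I(r)-\eps\beta/3+3\eta\beta+o(\beta)\}\le\frac1R\,e^{-I(r)}\le\frac1R\,e^{-I(R-2\eps/R)}.
\]
As $\eps$ is arbitrary, this is the upper bound in \eqref{E:main}. Together with $I(r)/r^2\to\infty$, it shows that $\E e^{\lambda S}<\infty$ for all $\lambda>0$ in both settings. In particular Theorem~\ref{T:exp} is proved.

\subsection{The lower bound}

We first bound the error term in Proposition~\ref{P:low}. For large $r$ and $s\ge\sqrt2\,r$, the upper bound and the convexity of $I$ give
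\[
\p(\|\bX\|\ge s)\le e^{-I(s-1)}\le\exp\Bigl\{-\frac{s-1}{r+1}I(r+1)\Bigr\}.
\]
Since $\sqrt2>1.3$ and $I(r)/r^2\to\infty$, it follows that for large $r$
\begin{equation}\label{E:err}
\E\bigl[\|\bX\|^3;\|\bX\|\ge\sqrt2\,r\bigr]\le e^{-1.3I(r+1)}\le e^{-I(r+1)-r^2}.
\end{equation}

Fix $\eps\in(0,1)$. Let $K_1$ be the constant of Lemma~\ref{L:local}(b) for $K=1$, and choose $\eta>0$ with $(2K_1+7)\eta<\eps/3$. By Lemma~\ref{L:par}(a) there is an admissible $\theta$ such that
\[
\mu(r,\theta)=K_1\ell,\qquad\text{where }\ell=\eta D/r.
\]
By Lemmas~\ref{L:var} and~\ref{L:local}(b),
\[
\p_{r,\theta}\bigl(0<Z(r)<2K_1\ell\bigr)\ge\tfrac34\min(1,\ell/\sigma_\ell)\ge\frac\eta{Cr}.
\]
By \eqref{E:tangent} and Lemma~\ref{L:par}(b),
\[
\Lambda(r,\theta)\ge\Lambda(r+\eps/r,\theta)+\gamma\eps/r\ge-I(r+\eps/r)+\eps\beta/3.
\]
Changing the measure back, we obtain for large $r$
\[
\p(Z(r)>0)\ge\frac\eta{Cr}\,e^{\Lambda(r,\theta)-2K_1\eta\beta}\ge\frac1r\,e^{-I(r+\eps/r)+7\eta\beta}.
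\]
The right-hand side of \eqref{E:err} is negligible compared with this. Lemmas~\ref{L:par} and~\ref{L:var} give $r^2H(r)/N(r)\le C\beta e^{6\eta\beta}$. So Proposition~\ref{P:low} yields
\[
\p(X_1\ge r)\ge\frac{e^{\eta\beta}}{C\beta}\cdot\frac1r\,e^{-I(r+\eps/r)}.
\]
Since $\beta\to\infty$, the proof of Theorem~\ref{T:main} is complete.\qed

\section{Consequences for moments and excursion processes}\label{S:cons}

\begin{proof}[Proof of Corollary~\ref{C:mom}]
Let $m_n=\max_rre^{-I(r)/n}$. By Lemma~\ref{L:par}(a), $m_n\to\infty$ and $m_n=o(\sqrt n)$. Fix $\eps>0$. By convexity, $I(r+\eps/2)-I(r)\ge\eps I(r)/(2r)$, which grows faster than $r$. So \eqref{E:main} gives $r_0\ge1$ such that
\[
\p(X_1\ge r-\eps)\ge e^{-I(r)},\qquad\p(\|\bX\|\ge r+\eps)\le r^{-2}e^{-I(r)},\qquad r\ge r_0.
\]
The first inequality, at the maximizing $r$, gives $(\E X_1^n)^{1/n}\ge m_n-\eps$ for large $n$. The second gives
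\[
\E\bigl((\|\bX\|-\eps)^+\bigr)^n\le r_0^n+n\int_{r_0}^\infty r^{n-3}e^{-I(r)}\,dr\le2n\,m_n^n.
\]
Hence $(\E\|\bX\|^n)^{1/n}\le\eps+(2n)^{1/n}m_n=m_n+\eps+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:reg}]
Let $b(r)=\kappa+\sum_{c_i\le1/r}c_i^3$, so that $H(r)=\int_0^rb(s)\,ds$. Condition \eqref{E:reg} says that $rb(r)\ge\nu H(r)$ for some $\nu>0$ and all large $r$. Integrating, $H(ar)\ge a^\nu H(r)$ for $a\ge1$.

If $\theta\le ar$ and $c_i\le1/(ar)$, then \eqref{E:odds} gives $p_i(1-p_i)\ge c_ir/36$. So $\sigma^2(r,\theta)\ge rb(ar)/36$ for $\theta\le ar$. Also $\mu(r,0)\ge-r(H(r)+|\tau|)$. Therefore
\[
\mu(r,ar)\ge-r(H(r)+|\tau|)+\nu a^\nu rH(r)/36.
\]
We fix $a$ so large that $\mu(r,ar)\ge rH(r)$ for all large $r$. Then $r/4\le\theta_r\le ar$.

Take $\ell=1/r$. Uniformly in $s\in[r/2,2r]$ and $\theta\in[0,ar]$, we have $p_i(1-p_i)\asymp c_ir$ for $c_i\le\ell$. Since $\sum_{c_i>\ell}c_i^2\le H(r)$, it follows that
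\[
\sigma_\ell^2(s,\theta)\asymp\sigma^2(s,\theta)\asymp H(r).
\]
Consequently $I(r)=\int_0^{\theta_r}\theta\,\sigma^2(r,\theta)\,d\theta\asymp r^2H(r)$. Also $N(r)\ge r^3b(r)\ge\nu r^2H(r)$.

Proposition~\ref{P:up} with $R=r$ now gives $\p(\|\bX\|\ge r)\le CI(r)^{-1/2}e^{-I(r)}$.

For the lower bound, choose $K$ with $\sigma^2\le K\sigma_\ell^2$ on the above range, and let $K_1$ be as in Lemma~\ref{L:local}(b). For large $r$ there is $\theta\le ar$ with $\mu(r,\theta)=K_1\ell$. Then
\[
\p(Z(r)>0)\ge\tfrac34\min(1,\ell/\sigma_\ell)\,e^{\Lambda(r,\theta)-2K_1a}\ge I(r)^{-1/2}e^{-I(r)}/C.
\]
Proposition~\ref{P:low} and \eqref{E:err} transfer this bound to $\p(X_1\ge r)$.
\end{proof}

\begin{remark}
Let $\kappa>0$, with $\bc\in\cvt$ arbitrary. For fixed $a$, the summand in $\Lambda(r,ar)$ is $O(\min\{(c_ir)^2,(c_ir)^3\})$. By dominated convergence, $\Lambda(r,ar)/r^3\to\kappa a(a-1)/2$, and by convexity $I(r)\sim\kappa r^3/8$. Thus
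\[
\p(\|\bX\|\ge r)\asymp r^{-3/2}e^{-I(r)},\qquad\bigl(\E\|\bX\|^n\bigr)^{1/n}\sim\Bigl(\frac{8n}{3e\kappa}\Bigr)^{1/3}.
\]
If $\bc=0$, then $I(r)=r(\kappa r-2\tau)^2/(8\kappa)$ for large $r$.
\end{remark}

\begin{remark}
In setting (M) let $x_i=i^{-\alpha}$ with $1/2<\alpha\le1$. Let $k$ be minimal with $x_1+\dots+x_k\ge r$, and put $L=\log(1/(rx_k))$. We claim that $I(r)=kL+O(k)$.

For the upper bound, $e^{-I(r)}\ge\p(Z(r)\ge0)\ge(1-e^{-trx_k})^k$. For the lower bound take $\theta=L/x_k$ in \eqref{E:IM}. The $i$th logarithm is at most $\theta(x_i-x_k)+\log((1+t)x_i/x_k)$ if $i<k$, and at most $t(x_i/x_k)^2$ if $i\ge k$. These bounds sum to at most $\theta r-(k-1)L+O(k)$, which proves the claim. By Theorem~\ref{T:main}, for every $t>0$,
\[
-\log\p(\|\bX(t)\|\ge r)\sim
\begin{cases}
\dfrac{2\alpha-1}{1-\alpha}\bigl((1-\alpha)r\bigr)^{1/(1-\alpha)}\log r,&1/2<\alpha<1,\\[2mm]
r\,e^{r-\gamma_0},&\alpha=1,
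\end{cases}
\]
where $\gamma_0$ is Euler's constant.
\end{remark}

\section{Optimality}\label{S:opt}

The examples consist of consecutive groups of equal entries. The group sizes $n_1<n_2<\cdots$ are chosen recursively and grow very fast. For the initial states, group $k$ has $n_k$ entries equal to $\delta_k=(2^kn_k)^{-1/2}$. The squares of these entries sum to $2^{-k}$, so $\bx\in\cvd$. The mass of the group is $q_k=n_k\delta_k$, and $n_k=2^kq_k^2$. We always take $q_k\ge1$, so that $\bx\notin l^1$.

\begin{proof}[Proof of Theorem~\ref{T:opt}(a)]
Apply Proposition~\ref{P:conn} to group $k$ alone. It induces a connected subgraph at time $t$ with probability at least
\[
(tq_k^2)^{-1}\bigl(1-e^{-t2^{-k}}\bigr)^{n_k}\ge\exp\{-C_t\,k2^kq_k^2\},
\]
where $C_t$ depends only on $t$. On this event $S(t)\ge q_k^2$. Choose $n_k$ so large that $\phi(u)\ge4^ku$ for $u\ge q_k^2$. Letting $k\to\infty$ shows that $\E e^{\phi(S(t))}=\infty$.

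For the eternal example, let group $k$ of $\bc$ have $n_k$ entries equal to $n_k^{-1/2}$, with $\sum_kn_k^{-1/2}<\infty$. Then $\bc\in\cvt\setminus\cvd$. Put $r_k=\sqrt{n_k}/(2k)$, and take $r_k\ge k+1$. Every group contributes at least $-r_k$ to $Z(r_k)$. With probability $(1-e^{-1/(2k)})^{n_k}$, all clocks of group $k$ ring by time $r_k$. The first $k$ groups then contribute at least $kr_k$ in total.

The contribution of the later groups has mean and variance at most $r_k^2\sum_{j>k}n_j^{-1/2}$ in absolute value. If the $n_j$ grow fast enough, it exceeds $-1$ with probability at least $1/2$. So for $k>|\tau|+1$,
\[
I(r_k)\le-\log\p(Z(r_k)\ge0)\le\log2+n_k\log(4k)\le Ck^3r_k^2.
\]
By Theorem~\ref{T:main}, $\p(S\ge(r_k-1)^2)\ge r_k^{-1}e^{-Ck^3r_k^2}$ for large $k$. It suffices to choose $n_k$ so large that $\phi(u)\ge k^4u$ for $u\ge(r_k-1)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:opt}(b)]
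We use the initial state described above, and consider only $k$ with $t2^{-k}<1$. Put
\[
y_k=\frac{q_1+\dots+q_k}{1-t2^{-k}},\qquad r_k=\bigl(y_k^2+2^{-k-1}\bigr)^{1/2},\qquad s_k=r_k-\frac{\eps(r_k)}{r_k}.
\]
Take $n_k$ so large that $\eps(r_k)<2^{-k-2}$. Then $s_k>y_k$. Let $F_k$ be the event that the first $k$ groups together induce a connected subgraph. Its probability is positive and depends only on $t$ and $n_1,\dots,n_k$.

Keep these numbers fixed and let $n_{k+1}\to\infty$. The limits below are uniform in the subsequent choices. Write $\sum'$ for a sum over the vertices of the later groups, so that $\sum'x_i^2=2^{-k}$ and $x_i\le\delta_{k+1}\to0$ for these vertices. By \eqref{E:IM}, for each $\theta>0$,
\[
I(s_k)\ge\theta(s_k-q_1-\dots-q_k)-ts_k{\sum}'x_i(e^{\theta x_i}-1)\longrightarrow\theta(1-t2^{-k})(s_k-y_k).
\]
Thus $I(s_k)\to\infty$.

Given $F_k$, the first $k$ groups act as a single root of mass $q_1+\dots+q_k$. Let $Y$ be the mass of its component. By Chebyshev's inequality and monotonicity in $s$, the process $\sum'x_i\I_{\{\xi_i\le s\}}$ converges to $t2^{-k}s$ in probability, uniformly on compact intervals. The same holds for sufficiently long finite truncations, and truncation can only decrease $Y$. So \eqref{E:T} shows that $Y\ge y_k-o(1)$ with conditional probability tending to one.

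The later vertices in the component of the root have total squared mass at most $\delta_{k+1}Y$. Hence
\[
S(t)\ge Y^2+2^{-k}-\delta_{k+1}Y\ge r_k^2
\]
with conditional probability tending to one. For large $n_{k+1}$ we therefore have
\[
-\log\p(\|\bX(t)\|\ge r_k)\le-\log\bigl(\p(F_k)/2\bigr)\le I(s_k)/k.
\]
Since $r_k\to\infty$, the proof is complete.
\end{proof}

\end{document}
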